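\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Da}{\mathcal D}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Hp}{\mathcal H^{p}_{FIO}}
\newcommand{\Hps}{\mathcal H^{s,p}_{FIO}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\veps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spherical maximal functions below the decoupling exponent]
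{Spherical maximal functions on Hardy spaces for Fourier integral operators below the decoupling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh, Liu, Rozendaal and Song determined how much regularity, in the scale of Hardy spaces for Fourier integral operators, is needed for $L^{p}(\Rn)$ bounds on the local spherical maximal function, except when $2<p<\frac{2(n+1)}{n-1}$. We lower their sufficient exponent for every $p$ in this range, and we find new necessary conditions. For $n=2$ and $n=3$ this gives the critical exponent for all $p$. For $n\geq4$ it does so unless $\frac{2(n^{2}-1)}{n^{2}-3}<p<\frac{2(n+1)}{n}$, where our bounds differ by at most $\frac{1}{2n(n+1)}$. The same results hold for the half-wave group and for the spherical means of complex order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

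Let $n\geq2$, and let $\sigma$ be surface measure on the unit sphere. The local spherical maximal function of $f\in C(\Rn)$ is
\[
\Ma_{[1,2]}f(x):=\sup_{1\leq t\leq2}\Big|\int_{S^{n-1}}f(x-ty)\ud\sigma(y)\Big|.
\]
We ask for which $s$ one has
\begin{equation}\label{eq:sphere}
\|\Ma_{[1,2]}f\|_{L^{p}(\Rn)}\leq C\|f\|_{\Hps},
\end{equation}
where $\Hps=\Hps(\Rn)$ is the Sobolev space of order $s$ over the Hardy space for Fourier integral operators.

\subsection{Main results}

Write
\[
p_{c}:=\frac{2(n+1)}{n-1},\qquad s(p):=\frac{n-1}{2}\Big|\frac12-\frac1p\Big|.
\]
Ghosh, Liu, Rozendaal and Song \cite{GLRS} answered the question, up to the endpoint in $s$, for $p\leq2$ and for $p\geq p_{c}$. For $2<p<p_{c}$ they proved \eqref{eq:sphere} when $s>\frac1p-\frac{n-1}{2}$, and they left open whether this can be improved \cite[Remark 4.6]{GLRS}. For such $p$, set
\begin{align*}
s_{+}(p)&:=\max\Big\{\frac1p-s(p),\ \frac1p-\frac{1}{2(n+1)},\ \frac{n-1}{2(n+1)}\Big\},\\
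s_{-}(p)&:=\max\Big\{\frac1p-s(p),\ \frac1p-\frac{1}{2n},\ \frac{n-1}{2(n+1)}\Big\}.
\end{align*}

\begin{theorem}\label{thm:sphere}
Let $2<p<p_{c}$. If $s>s_{+}(p)-\frac{n-1}{2}$, then \eqref{eq:sphere} holds for all $f\in C(\Rn)\cap\Hps$. If \eqref{eq:sphere} holds for all $f\in\Sw(\Rn)$, then $s\geq s_{-}(p)-\frac{n-1}{2}$.
\end{theorem}

One has $s_{+}(p)<\frac1p$ for every $p\in(2,p_{c})$. Moreover, $s_{+}(p)=s_{-}(p)$ unless
\begin{equation}\label{eq:window}
\frac{2(n^{2}-1)}{n^{2}-3}<p<\frac{2(n+1)}{n},
\end{equation}
and this interval is empty for $n=2$ and $n=3$. Together with \cite[Theorem 1.1]{GLRS}, we therefore obtain the critical exponent for all $p$ in these dimensions.

\begin{corollary}\label{cor:low}
Let $n\in\{2,3\}$ and $1\leq p<\infty$. The infimum of all $s$ for which \eqref{eq:sphere} holds is
\[
\max\Big\{\frac{n+1}{2p}-\frac{n-1}{4},\ \frac{n-1}{2(n+1)},\ \frac{n-1}{4}-\frac{n-1}{2p}\Big\}-\frac{n-1}{2}.
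\]
\end{corollary}

In particular, the critical exponent is constant for $\frac{18}{5}\leq p\leq6$ if $n=2$, and for $\frac83\leq p\leq4$ if $n=3$.

Theorem \ref{thm:sphere} is the case $\alpha=0$ of Propositions \ref{prop:complex} and \ref{prop:sharpcomplex}, which treat the spherical means of any order $\alpha\in\C$. These rest on the following result for the wave equation, where $|D|=\sqrt{-\Delta}$.

\begin{theorem}\label{thm:wave}
Let $2<p<p_{c}$, and let $I\subseteq\R$ be a compact interval of positive length. If $s>s_{+}(p)$, then
\begin{equation}\label{eq:wave}
\big\|\sup_{t\in I}|e^{it|D|}f|\big\|_{L^{p}(\Rn)}\leq C\|f\|_{\Hps}
\end{equation}
for all $f\in\Hps$, and $e^{it|D|}f\to f$ almost everywhere as $t\to0$. If \eqref{eq:wave} holds for all $f\in\Sw(\Rn)$, then $s\geq s_{-}(p)$.
\end{theorem}

\subsection{Previous work}

The $L^{p}$ theory of spherical maximal functions goes back to Stein \cite{Stein} and Bourgain \cite{Bourgain86}. The spaces $\Hp$ are due to Smith \cite{Smith} for $p=1$, and to Hassell, Portal and Rozendaal \cite{HPR} in general. Rozendaal \cite{Roz} used decoupling \cite{BD} to prove sharp local smoothing estimates on them. The bounds in \cite{GLRS} follow from these by Sobolev embedding in time, which costs $1/p$ derivatives. For $2<p<p_{c}$, the necessary condition for \eqref{eq:wave} in \cite{GLRS} is
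\begin{equation}\label{eq:old}
s\geq\max\big\{\tfrac1p-s(p),\ s(p)\big\}.
\end{equation}

For data in the classical spaces $W^{s,p}(\Rn)$ with $p\geq2$, the analogue of \eqref{eq:wave} requires $s\geq\max\{\frac1p,2s(p)\}$. The matching upper bound, up to the endpoint, follows from the local smoothing conjecture; see \cite{LSSY} and the survey \cite{Roncal}. That conjecture was proved for $n=2$ by Guth, Wang and Zhang \cite{GWZ}. After progress in \cite{GHLW}, a proof in all dimensions was recently announced by OpenAI, and it is presented in \cite{XWang}. We do not use these results.

Our main estimate is a decoupling inequality relative to fractal measures. Weighted inequalities of related kinds for the parabola can be found in \cite{Wu,KimKo,Schippa}.

\subsection{Discussion of the results}

For $1<p<\infty$ there are sharp embeddings \cite{HPR}
\[
W^{s+s(p),p}(\Rn)\subseteq\Hps\subseteq W^{s-s(p),p}(\Rn).
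\]
Through the second embedding, the optimal bound on $W^{s,p}(\Rn)$ yields \eqref{eq:wave} only for $s>s(p)+\max\{\frac1p,2s(p)\}$. So the local smoothing conjecture does not give Theorem \ref{thm:wave} in this way. Conversely, wherever $s_{+}(p)=\frac1p-s(p)$, Theorem \ref{thm:wave} and the first embedding recover the sharp bound on $W^{s,p}(\Rn)$.

The right-hand side of \eqref{eq:old} is the critical exponent for $W^{s,p}(\Rn)$ minus $s(p)$, which makes it a natural guess for the critical exponent in \eqref{eq:wave}. Theorem \ref{thm:wave} shows that this guess is wrong in every dimension, at least for $\frac{2(n+1)^{2}}{(n-1)(n+3)}<p<p_{c}$.

We fall short of a complete answer when $n\geq4$ and $p$ satisfies \eqref{eq:window}. There we only locate the critical exponent in an interval of length $s_{+}(p)-s_{-}(p)\leq\frac{1}{2n(n+1)}$. We expect $s_{-}(p)$ to be the true value; see Remark \ref{rem:gap}. We do not treat the endpoint in $s$, nor the general hypersurfaces and manifolds considered in \cite{GLRS}.

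\subsection{Ideas behind the proofs}

We avoid Sobolev embedding in time, and instead view the maximal function as a norm with respect to an $n$-dimensional measure on $\R^{n+1}$. Refined decoupling reduces such a norm to a Nikodym-type estimate for planks, which we prove by splitting the planks into frequency pieces. For $n\geq3$, Plancherel's theorem suffices for these pieces. For $n=2$ it only reaches $p=3$. We then apply the resulting estimate to the pieces themselves, which brings us to $p=\frac{18}{5}$.

Refined decoupling is due to Guth, Iosevich, Ou and Wang \cite{GIOW} and, independently, to Du and Zhang. For the cone see \cite{GGGHMW,GHLW}, and for a weighted formulation see \cite{CLPY}. We include a short proof of the form that we need. Pairing it with incidence estimates is the strategy of \cite{WangWu,GHLW}, and the frequency decomposition of planks goes back to \cite{GWZ,GGGHMW}. Gan, Oh and Shin \cite{GOS} alternate in a similar way between refined decoupling and weighted Kakeya-type estimates, in their work on the helical maximal function.

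The new necessary conditions come from quadratic Weyl sums, placed on a parabolic section of the light cone; such sections are used for a related purpose in \cite{Harris}. The exponent $\frac1p-\frac1{2n}$ arises from a variant of the counterexamples in \cite{Bourgain16,DKWZ} for the Schr\"odinger maximal function. The exponent $\frac{n-1}{2(n+1)}$ is half the threshold for pointwise convergence of the Schr\"odinger flow on $\mathbb T^{n-1}$, $n\geq3$, found in \cite{FT,CGZ}. Our construction differs from theirs. The $\Hp$ norm favours examples that use all the available frequencies, and on $\Rn$ we are free to shift these by a generic real vector.

\subsection{Organization}

Section \ref{sec:Hp} recalls what we need about $\Hps$. The upper bounds are proved in Section \ref{sec:maximal}, and the necessary conditions in Section \ref{sec:sharp}.

\subsection{Notation and terminology}

Throughout, $d:=n-1$ and $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$. We write $\xi=(\xi',\xi_{n})$, $\hat\xi=\xi/|\xi|$ and $\langle\xi\rangle=(1+|\xi|^{2})^{1/2}$. The norm $\|\cdot\|_{p}$ is taken with respect to Lebesgue measure, and $S^{m}$ is the usual class of symbols of order $m$ in the variable $\xi$. A number is \emph{dyadic} if it is an integer power of $2$. Implicit constants may depend on $n$, on the exponents, on $\veps$ and on fixed auxiliary parameters, but never on a scale, a measure or the functions being estimated.

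\section{Hardy spaces for Fourier integral operators}\label{sec:Hp}

\subsection{Definitions}

Let $1<p<\infty$. Let $\varphi_{0}\in C_{c}^{\infty}(\Rn)$ equal $1$ for $|\xi|\leq2$, and let $(\varphi_{\w})_{\w\in S^{n-1}}$ be the family of parabolic cutoffs from \cite[Section 2.1]{GLRS}. Then
\[
\|f\|_{\Hp}:=\|\varphi_{0}(D)f\|_{p}+\Big(\int_{S^{n-1}}\|\varphi_{\w}(D)f\|_{p}^{p}\ud\w\Big)^{1/p},
\]
and $\|f\|_{\Hps}:=\|\langle D\rangle^{s}f\|_{\Hp}$. The space $\Hps$ embeds in $\Sw'(\Rn)$ and contains $\Sw(\Rn)$ densely \cite{HPR}. Convolution with an $L^{1}$ kernel is bounded on it, so the Littlewood--Paley projections are uniformly bounded.

For $k\geq1$, let $\Sw_{k}$ consist of the Schwartz functions with Fourier support in $\{2^{k-1}\leq|\xi|\leq2^{k+1}\}$. Let $\Theta_{k}\subseteq S^{n-1}$ be a maximal $2^{-k/2}$-separated set. Let $(\chi_{\nu})_{\nu\in\Theta_{k}}$ be the standard smooth partition of unity, homogeneous of degree zero, with $\chi_{\nu}$ supported in $\{|\hat\xi-\nu|\leq2^{1-k/2}\}$.

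For $\alpha\in\C$, the spherical means of order $\alpha$ are $\Ma^{\alpha}_{t}:=m_{\alpha}(tD)$, where
\[
m_{\alpha}(\xi):=2^{n/2+\alpha-1}\pi^{n/2}|\xi|^{1-n/2-\alpha}J_{n/2+\alpha-1}(|\xi|).
\]
In particular, $2m_{0}=\wh\sigma$.

\subsection{Results}

The following is \cite[Proposition 4.1]{Roz}.

\begin{proposition}\label{prop:norm}
For $2\leq p<\infty$, $s\in\R$ and $f\in\Sw_{k}$,
\[
\|f\|_{\Hps}\eqsim2^{k(s+s(p))}\Big(\sum_{\nu\in\Theta_{k}}\|\chi_{\nu}(D)f\|_{p}^{p}\Big)^{1/p}.
\]
\end{proposition}

For $f\in\Sw_{k}$ and $t\in\R$ we also have the standard bound
\begin{equation}\label{eq:fixed}
\|e^{it|D|}\chi_{\nu}(D)f\|_{p}\lesssim\langle t\rangle^{n+1}\|\chi_{\nu}(D)f\|_{p}.
\end{equation}
Indeed, dilate by $2^{k}$ along $\nu$ and by $2^{k/2}$ orthogonally to $\nu$. Then $|\xi|-\nu\cdot\xi$ has bounded derivatives near the relevant support. So a smooth truncation of $e^{it(|\xi|-\nu\cdot\xi)}$ has a kernel with $L^{1}$ norm $\lesssim\langle t\rangle^{n+1}$.

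Low frequencies and error terms will be handled by the next result, which is contained in \cite[Theorem 3.2, Corollary 3.3 and Proposition 3.12]{GLRS}.

\begin{proposition}\label{prop:old}
Let $2<p<p_{c}$ and let $I\subseteq(0,\infty)$ be a compact interval. Then $\|\sup_{t\in I}|T_{t}f|\|_{p}\lesssim\|f\|_{\Hps}$ in each of the following cases:
\begin{enumerate}
\item $T_{t}=e^{\pm it|D|}a(tD)$ with $a\in S^{m}$, and $s>\frac1p+m$;
\item $T_{t}=\Ma_{t}^{\alpha}$ and $s>\frac1p-\frac{n-1}{2}-\Real\alpha$.
\end{enumerate}
For $T_{t}=e^{\pm it|D|}$ and $s>\frac1p$, any compact interval $I\subseteq\R$ is allowed.
\end{proposition}

Set $\beta:=\frac{n-1}{2}+\alpha$. By the asymptotics of Bessel functions \cite[Section 7.21]{Watson}, there are constants $c_{\pm}\neq0$ and symbols $a_{\pm}\in S^{-1}$ such that $|\xi|^{\beta}m_{\alpha}(\xi)=\sum_{\pm}e^{\pm i|\xi|}(c_{\pm}+a_{\pm}(\xi))$ for $|\xi|\geq1$. Write
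\[
U_{t}:=c_{+}e^{it|D|}+c_{-}e^{-it|D|}.
\]
For $p$ and $I$ as in Proposition \ref{prop:old}, $k$ large and $f\in\Sw_{k}$, that proposition gives
\begin{equation}\label{eq:compare}
\big\|\sup_{t\in I}\big|t^{\beta}\Ma_{t}^{\alpha}|D|^{\beta}f-U_{t}f\big|\big\|_{p}\lesssim\|f\|_{\Hp}.
\end{equation}
Note also that $|D|^{\beta}$ is a bijection of $\Sw_{k}$, and that $\||D|^{\beta}f\|_{\Hp}\eqsim2^{k\Real\beta}\|f\|_{\Hp}$ on $\Sw_{k}$.

\section{Maximal theorems}\label{sec:maximal}

In this section we first prove a decoupling inequality for $n$-dimensional measures on $\R^{n+1}$, and then deduce the maximal function bounds from it. We abbreviate $q:=p_{c}$.

\subsection{Decoupling for fractal measures}

Write points of the frequency space $\R^{n+1}$ as $(a,b,c)\in\R\times\R^{d}\times\R$. For $\w\in\R^{d}$, define the linear map
\[
L_{\w}(a,b,c):=(a,\ b+a\w,\ c+2b\cdot\w+a|\w|^{2}).
\]
Its inverse is $L_{-\w}$. For dyadic $\ell\leq1$, let $\Da_{\ell}$ be the collection of dyadic subcubes of $[0,1]^{d}$ of side length $\ell$. For $\tau=\w_{\tau}+[0,\ell]^{d}\in\Da_{\ell}$, set
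\[
A_{\tau}(a,b,c):=L_{\w_{\tau}}(a,\ell b,\ell^{2}c).
\]
Given a constant $C_{0}\geq1$, consider the plates
\[
\Pi_{\tau}:=\big\{a(1,\w,|\w|^{2}+u):C_{0}^{-1}\leq a\leq C_{0},\ |\w-\w_{\tau}|_{\infty}\leq C_{0}\ell,\ |u|\leq C_{0}\ell^{2}\big\}.
\]
Then $\Pi_{\tau}=A_{\tau}\Pi_{[0,1]^{d}}$, and $\Pi_{\theta}\subseteq\Pi_{\tau}$ if $\theta\subseteq\tau$. If $\theta=\w_{\tau}+\ell\theta'$, then $A_{\theta}=A_{\tau}A_{\theta'}$. There is a $\Lambda=\Lambda(n)\geq1$ such that $\|A_{\tau}\|\leq\Lambda$ for all $\tau$.

After a linear change of variables and a splitting into boundedly many families, the cone decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD} reads as follows. For all $C_{0}\geq1$ and $\veps>0$, and for Schwartz functions with $\supp\wh{F_{\tau}}\subseteq\Pi_{\tau}$,
\begin{equation}\label{eq:BD}
\Big\|\sum_{\tau\in\Da_{\ell}}F_{\tau}\Big\|_{q}\lesssim\ell^{-\veps}\Big(\sum_{\tau\in\Da_{\ell}}\|F_{\tau}\|_{q}^{2}\Big)^{1/2}.
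\end{equation}

Call a Borel measure $\mu$ on $\R^{n+1}$ \emph{admissible} if $\mu(B(z,r))\leq r^{n}$ for all $z$ and all $r\geq1$. Set
\begin{equation}\label{eq:gamma}
\gamma(p):=\max\Big\{0,\ (d-1)\Big(\frac p2-1\Big)-\Big(1-\frac pq\Big),\ d\Big(\frac p2-1\Big)-2\Big(1-\frac pq\Big)\Big\}.
\end{equation}
Comparing the three terms one by one shows that
\begin{equation}\label{eq:gammas}
1+\tfrac12\gamma(p)=p\,(s_{+}(p)+s(p)).
\end{equation}

\begin{theorem}\label{thm:dec}
Let $2<p<q$, $C_{0}\geq1$ and $\veps>0$. Then
\begin{equation}\label{eq:dec}
\int\Big|\sum_{\theta\in\Da_{\delta}}F_{\theta}\Big|^{p}\ud\mu\lesssim\delta^{-\gamma(p)-\veps}\sum_{\theta\in\Da_{\delta}}\|F_{\theta}\|_{p}^{p}
\end{equation}
for all admissible $\mu$, all dyadic $\delta\leq1$ and all $F_{\theta}\in L^{p}(\R^{n+1})$ with $\supp\wh{F_{\theta}}\subseteq\Pi_{\theta}$.
\end{theorem}

The proof occupies this subsection and the next two. Admissibility enters through the following lemma.

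\begin{lemma}\label{lem:local}
Let $\mu$ be admissible, $1\leq r<\infty$ and $0<H\leq1$. Let $G$ be a bounded function with Fourier support in $\{|\zeta|\lesssim H\}$. Let $w>0$ satisfy $w(z+y)\leq(1+\Lambda H|y|)^{M}w(z)$ for all $y,z$ and some fixed $M\geq0$. Then
\[
\int|G|^{r}w\ud\mu\lesssim H\int|G|^{r}w\ud z.
\]
\end{lemma}

\begin{proof}
The function $G$ is reproduced by a Schwartz kernel at scale $H^{-1}$. By H\"older's inequality,
\[
|G(z)|^{r}w(z)\lesssim\int|G(y)|^{r}w(y)H^{n+1}(1+H|z-y|)^{-n-2}\ud y.
\]
Splitting into dyadic annuli shows that the $\mu$-integral of $(1+H|z-y|)^{-n-2}$ in $z$ is $\lesssim H^{-n}$.
\end{proof}

A \emph{$\theta$-weight of order $M$} is a function $g:\R^{n+1}\to(0,\infty)$ such that
\[
g(z+y)\leq(1+|A_{\theta}^{T}y|)^{M}g(z)\qquad(y,z\in\R^{n+1}).
\]
Here is the version of refined decoupling that we will use.

\begin{lemma}\label{lem:refined}
Let $M\geq0$, $\veps>0$ and $\emptyset\neq\Theta\subseteq\Da_{\delta}$. For $\theta\in\Theta$, let $F_{\theta}\in L^{q}$ have Fourier support in $\Pi_{\theta}$, and let $g_{\theta}$ be a $\theta$-weight of order $M$. Then
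\[
\int\Big|\sum_{\theta}F_{\theta}\Big|^{q}\Big(\sum_{\theta}g_{\theta}\Big)^{1-q/2}\lesssim\delta^{-\veps}\sum_{\theta}\int|F_{\theta}|^{q}g_{\theta}^{1-q/2}.
\]
\end{lemma}

\begin{proof}
Let $K\geq2$ be a dyadic constant, to be chosen below, and set
\[
\wt g_{\theta}(z):=\sup_{y}\,(1+K^{-2}|A_{\theta}^{T}y|)^{-M}g_{\theta}(z+y).
\]
Then $g_{\theta}\leq\wt g_{\theta}\leq K^{2M}g_{\theta}$, so it suffices to prove the lemma for the $\wt g_{\theta}$. They satisfy
\begin{equation}\label{eq:slow}
\wt g_{\theta}(z+y)\leq(1+K^{-2}|A_{\theta}^{T}y|)^{M}\wt g_{\theta}(z).
\end{equation}

Choose dyadic scales $1=\ell_{0}>\dots>\ell_{J}=\delta$ with $\ell_{i}/\ell_{i+1}\leq K$ and $K^{J}\leq K/\delta$. For $\tau\in\Da_{\ell_{i}}$ containing some element of $\Theta$, put
\[
F_{\tau}:=\sum_{\theta\subseteq\tau}F_{\theta},\qquad\wt g_{\tau}:=\sum_{\theta\subseteq\tau}\wt g_{\theta},\qquad I(\tau):=\int|F_{\tau}|^{q}\wt g_{\tau}^{\,1-q/2}.
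\]
We claim that, for $i<J$ and with $C$ independent of $K$,
\begin{equation}\label{eq:step}
I(\tau)\leq CK^{\veps/2}\sum_{\tau'}I(\tau'),
\end{equation}
where $\tau'$ runs over the cubes in $\Da_{\ell_{i+1}}$ that lie in $\tau$ and contain an element of $\Theta$. Once this is known, choose $K$ with $C\leq K^{\veps/2}$. Iterating \eqref{eq:step} then proves the lemma, with constant $K^{\veps J}\leq K^{\veps}\delta^{-\veps}$.

To prove \eqref{eq:step}, change variables by $A_{\tau}^{T}$. We may then assume that $\tau=[0,1]^{d}$ and that the $\tau'$ have side length at least $K^{-1}$. By \eqref{eq:slow},
\begin{equation}\label{eq:slow2}
\wt g_{\tau'}(z+y)\leq(1+\Lambda K^{-2}|y|)^{M}\wt g_{\tau'}(z),
\end{equation}
and the same holds for $\wt g_{\tau}=\sum_{\tau'}\wt g_{\tau'}$. Fix a Schwartz function $\psi$ with $|\psi|\geq1$ on the unit ball and with Fourier support in a small ball, and set $\psi_{x}(z):=\psi(K^{-2}(z-x))$. Then $\psi_{x}F_{\tau'}$ has Fourier support in the plate $\Pi_{\tau'}$ defined with $2C_{0}$ in place of $C_{0}$. By \eqref{eq:slow2}, \eqref{eq:BD} and H\"older's inequality,
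\begin{align*}
\int_{B(x,K^{2})}|F_{\tau}|^{q}\wt g_{\tau}^{\,1-q/2}
&\lesssim K^{\veps/2}\,\wt g_{\tau}(x)^{1-q/2}\Big(\sum_{\tau'}\|\psi_{x}F_{\tau'}\|_{q}^{2}\Big)^{q/2}\\
&\leq K^{\veps/2}\sum_{\tau'}\wt g_{\tau'}(x)^{1-q/2}\|\psi_{x}F_{\tau'}\|_{q}^{q}\\
&\lesssim K^{\veps/2}\sum_{\tau'}\int\frac{|F_{\tau'}(z)|^{q}\,\wt g_{\tau'}(z)^{1-q/2}}{(1+K^{-2}|z-x|)^{n+2}}\ud z.
\end{align*}
The last step uses \eqref{eq:slow2} and the decay of $\psi$. None of the constants depends on $K$, so integration in $x$ gives \eqref{eq:step}.
\end{proof}

Next we introduce the Nikodym-type estimate. Fix an even $\rho\in C_{c}^{\infty}(\R)$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $\theta\in\Da_{\delta}$, define a multiplier $\Xi_{\theta}$ by
\[
\Xi_{\theta}(L_{\w_{\theta}}(a,b,c)):=\rho(a)\rho(|b|/\delta)\rho(c/\delta^{2}).
\]
For $1\leq r<\infty$, set
\[
\kappa(r):=\max\{0,\ (d-1)(r-1)-1,\ d(r-1)-2\}.
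\]
We say that $N(r)$ holds if, for every $\veps>0$,
\begin{equation}\label{eq:N}
\int\Big|\sum_{\theta\in\Da_{\delta}}\Xi_{\theta}(D)G_{\theta}\Big|^{r}\ud\mu\lesssim\delta^{-\kappa(r)-\veps}\sum_{\theta\in\Da_{\delta}}\|G_{\theta}\|_{r}^{r}
\end{equation}
for all admissible $\mu$, all dyadic $\delta\leq1$ and all $G_{\theta}\in L^{r}(\R^{n+1})$.

\begin{lemma}\label{lem:reduction}
Let $2<p<q$ and $r:=\frac{(q-2)p}{2(q-p)}$. If $N(r)$ holds, then Theorem \ref{thm:dec} holds for this $p$.
\end{lemma}

\begin{proof}
Discard the $\theta$ for which $F_{\theta}=0$, and set
\[
F_{\theta}^{*}(z):=\sup_{y}\,(1+|A_{\theta}^{T}y|)^{-n-2}|F_{\theta}(z+y)|.
\]
This is a $\theta$-weight of order $n+2$. Since $F_{\theta}$ has Fourier support in the image under $A_{\theta}$ of a fixed ball, the reproducing formula gives
\[
F_{\theta}^{*}(z)^{p}\lesssim|\det A_{\theta}|\int|F_{\theta}(z+y)|^{p}(1+|A_{\theta}^{T}y|)^{-n-2}\ud y.
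\]
Hence $\|F_{\theta}^{*}\|_{p}\lesssim\|F_{\theta}\|_{p}$.

Put $g_{\theta}:=(F_{\theta}^{*})^{p/r}$, $g:=\sum g_{\theta}$, $F:=\sum F_{\theta}$ and $S:=\sum\|F_{\theta}\|_{p}^{p}$. Because $\frac pr(\frac q2-1)=q-p$, we have
\[
|F_{\theta}|^{q}g_{\theta}^{1-q/2}\leq(F_{\theta}^{*})^{p}=g_{\theta}^{r}.
\]
Lemma \ref{lem:local}, with $H=1$ and $w=g^{1-q/2}$, and Lemma \ref{lem:refined} therefore yield
\begin{equation}\label{eq:first}
\int|F|^{q}g^{1-q/2}\ud\mu\lesssim\delta^{-\veps}S.
\end{equation}

Let $\varphi\geq0$ be a Schwartz function with $\varphi(0)>0$ and with Fourier support in the unit ball. Let $G_{\theta}$ be the convolution of $g_{\theta}$ with $|\det A_{\theta}|\,\varphi(A_{\theta}^{T}\cdot)$. Then $\Xi_{\theta}(D)G_{\theta}=G_{\theta}$ and $\|G_{\theta}\|_{r}\lesssim\|g_{\theta}\|_{r}$. Also $g_{\theta}\lesssim G_{\theta}$ pointwise, since $g_{\theta}$ is a $\theta$-weight. So $N(r)$ implies
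\begin{equation}\label{eq:second}
\int g^{r}\ud\mu\lesssim\delta^{-\kappa(r)-\veps}S.
\end{equation}

By the choice of $r$ we have $|F|^{p}=(|F|^{q}g^{1-q/2})^{p/q}(g^{r})^{1-p/q}$. H\"older's inequality, \eqref{eq:first} and \eqref{eq:second} now give \eqref{eq:dec} with exponent $\kappa(r)(1-\frac pq)$. This equals $\gamma(p)$, because $(r-1)(1-\frac pq)=\frac p2-1$.
\end{proof}

\subsection{A Nikodym-type estimate}\label{subsec:nikodym}

We decompose $\Xi_{\theta}$ according to the sizes of $a$ and $b$. Let $h\in[\delta^{2},1]$ be dyadic, and let $v_{h}$ be the smallest dyadic number with $v_{h}\geq\delta h^{1/2}$. Note that $\delta^{2}\leq v_{h}\leq\min\{h,\delta\}$. For dyadic $v\in[v_{h},\delta]$, set
\begin{align*}
\rho^{h}(a)&:=\begin{cases}\rho(a/h)-\rho(2a/h)&\text{if }h>\delta^{2},\\ \rho(a/h)&\text{if }h=\delta^{2},\end{cases}\\
\rho^{h,v}(b)&:=\begin{cases}\rho(|b|/v)-\rho(2|b|/v)&\text{if }v>v_{h},\\ \rho(|b|/v)&\text{if }v=v_{h},\end{cases}
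\end{align*}
and
\[
\Xi_{\theta}^{h,v}(L_{\w_{\theta}}(a,b,c)):=\rho^{h}(a)\rho^{h,v}(b)\rho(c/\delta^{2}).
\]
Then $\Xi_{\theta}=\sum_{h,v}\Xi_{\theta}^{h,v}$. The sum has $O(\log^{2}(2/\delta))$ terms, so it suffices to prove \eqref{eq:N} for each pair $(h,v)$ separately. The kernels of the $\Xi_{\theta}^{h,v}(D)$ are uniformly bounded in $L^{1}$.

Fix $(h,v)$, and write
\[
H:=\max\{h,v\},\qquad P:=\frac{v}{\delta H}.
\]
Then $\Xi_{\theta}^{h,v}$ is supported in $\{|\zeta|\lesssim H\}$, and
\begin{equation}\label{eq:P}
1\leq P\leq\min\{H^{-1},\delta^{-1}\}.
\end{equation}

\begin{lemma}\label{lem:overlap}
Each $\zeta\in\R^{n+1}$ lies in $\supp\Xi_{\theta}^{h,v}$ for $\lesssim H^{-1}P^{d-2}$ cubes $\theta\in\Da_{\delta}$.
\end{lemma}

\begin{proof}
Write $\zeta=(a,b_{0},c_{0})$. Then $L_{-\w}\zeta=(a,b(\w),c(\w))$, where
\[
b(\w)=b_{0}-a\w,\qquad c(\w)=c_{0}-2b_{0}\cdot\w+a|\w|^{2},\qquad\nabla c=-2b.
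\]
We have to count certain points $\w=\w_{\theta}$ of the grid $\delta\Z^{d}\cap[0,1]^{d}$. They all satisfy $|b(\w)|\leq2v$ and $|c(\w)|\leq2\delta^{2}$. The bound to be proved can be written as $(\delta/v)P^{d-1}$.

These points lie in a ball of radius $\lesssim\delta P$. This is clear if $h\leq v$, since then $\delta P=1$. If $h>v$, then $h>\delta^{2}$ and so $|a|\geq h/2$. The condition $|b(\w)|\leq2v$ then confines $\w$ to a ball of radius $4v/h=4\delta P$.

If $v=v_{h}$, then $H=h$ and $P\eqsim h^{-1/2}\eqsim\delta/v$. The ball contains $\lesssim P^{d}$ grid points, as required.

If $v>v_{h}$, then $|b(\w)|\geq v/2$, so $|\partial_{i}c(\w)|\geq v/\sqrt d$ for some $i$. On a line parallel to the $i$-th axis, $\partial_{i}c$ is affine. Hence the part of this line where $|\partial_{i}c|\geq v/\sqrt d$ and $|c|\leq2\delta^{2}$ consists of at most two intervals, of length $\lesssim\delta^{2}/v$. As $v\leq\delta$, they contain $\lesssim\delta/v$ grid points. Finally, the ball meets $\lesssim P^{d-1}$ grid lines in each coordinate direction.
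\end{proof}

\begin{proposition}\label{prop:N}
$N(r)$ holds for $1\leq r\leq2$. If $n\geq3$, then it holds for all $1\leq r<\infty$.
\end{proposition}

\begin{proof}
Let $1\leq r\leq2$ and $G:=\sum_{\theta}\Xi_{\theta}^{h,v}(D)G_{\theta}$. The inequality
\[
\|G\|_{r}^{r}\lesssim(H^{-1}P^{d-2})^{r-1}\sum_{\theta}\|G_{\theta}\|_{r}^{r}
\]
is the triangle inequality for $r=1$. For $r=2$ it follows from Plancherel's theorem and Lemma \ref{lem:overlap}, and for the remaining $r$ by interpolation. By Lemma \ref{lem:local}, passing from Lebesgue measure to $\mu$ gains a factor $H$. By \eqref{eq:P}, the resulting constant is
\[
H^{2-r}P^{(d-2)(r-1)}\leq P^{(d-1)(r-1)-1}\leq\delta^{-\kappa(r)}.
\]
This proves the first statement.

If $d\geq2$, then $\kappa(2)=d-2$. Interpolating $N(2)$ with the trivial bound
\begin{equation}\label{eq:Linfty}
\sup\Big|\sum_{\theta}\Xi_{\theta}(D)G_{\theta}\Big|\lesssim\delta^{-d}\max_{\theta}\|G_{\theta}\|_{\infty}
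\end{equation}
gives \eqref{eq:N} for $r>2$, with exponent $(d-2)+d(r-2)=\kappa(r)$.
\end{proof}

Together with Lemma \ref{lem:reduction}, this proves Theorem \ref{thm:dec} for $n\geq3$.

\subsection{The planar case}

Now let $n=2$, so that $q=6$ and $\kappa(r)=\max\{0,r-3\}$. In Lemma \ref{lem:reduction}, $r=2$ corresponds to $p=3$, and $r=3$ to $p=\frac{18}{5}$. So far we thus know Theorem \ref{thm:dec} for $p=3$, where $\gamma(3)=0$. We use this case to improve the estimate from which it was derived.

\begin{proposition}\label{prop:N2}
If $n=2$, then $N(r)$ holds for all $1\leq r<\infty$.
\end{proposition}

\begin{proof}
By interpolation with $N(2)$ and with \eqref{eq:Linfty}, it suffices to prove $N(3)$. Fix $(h,v)$. For any $\Theta\subseteq\Da_{\delta}$, interpolate the $L^{2}$ bound from Lemma \ref{lem:overlap} with the triangle inequality in $L^{\infty}$. This gives
\begin{equation}\label{eq:flat}
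\Big\|\sum_{\theta\in\Theta}\Xi_{\theta}^{h,v}(D)G_{\theta}\Big\|_{3}^{3}\lesssim\frac{\#\Theta}{HP}\sum_{\theta\in\Theta}\|G_{\theta}\|_{3}^{3}.
\end{equation}
If $h\leq v$, then $\#\Da_{\delta}=\delta^{-1}=P$. In this case \eqref{eq:flat} and Lemma \ref{lem:local} give the required estimate.

Suppose that $h>v$. Then $H=h$, and $\rho^{h}$ is supported in $\{h/2\leq|a|\leq2h\}$. We restrict $\rho^{h}$ to $a>0$, which does not affect \eqref{eq:flat}; the part where $a<0$ is treated by complex conjugation. Set $\ell:=v/h=\delta P$, a dyadic number in $[\delta,1]$. For $\tau\in\Da_{\ell}$, put
\[
F_{\tau}:=\sum_{\theta\subseteq\tau}\Xi_{\theta}^{h,v}(D)G_{\theta}.
\]
A point in the Fourier support of a summand has the form
\[
L_{\w_{\theta}}(a,b,c)=a(1,\w,\w^{2}+u),\qquad\w=\w_{\theta}+\frac ba,\quad u=\frac ca-\frac{b^{2}}{a^{2}}.
\]
Since $v\geq\delta h^{1/2}$, we have $\delta^{2}/h\leq\ell^{2}$. Hence $|\w-\w_{\tau}|\leq5\ell$ and $|u|\leq20\ell^{2}$. So $F_{\tau}(\cdot/h)$ has Fourier support in $\Pi_{\tau}$, with $C_{0}=20$.

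The measure $\wt\mu(E):=h^{2}\mu(h^{-1}E)$ is admissible, because $h\leq1$. Apply Theorem \ref{thm:dec} with $p=3$ to $\wt\mu$ and the functions $F_{\tau}(\cdot/h)$, and undo the dilation. Then use \eqref{eq:flat}, noting that each $\tau$ contains $P$ intervals $\theta$. We obtain
\[
\int\Big|\sum_{\tau}F_{\tau}\Big|^{3}\ud\mu\lesssim\ell^{-\veps}h\sum_{\tau}\|F_{\tau}\|_{3}^{3}\lesssim\delta^{-\veps}\sum_{\theta}\|G_{\theta}\|_{3}^{3}.\qedhere
\]
\end{proof}

By Lemma \ref{lem:reduction}, the proof of Theorem \ref{thm:dec} is complete.

\subsection{The half-wave group}

We parametrize the light cone by
\begin{equation}\label{eq:xi}
\xi(\w):=(2\w,1-|\w|^{2}),\qquad|\xi(\w)|=1+|\w|^{2}\qquad(\w\in\R^{d}).
\end{equation}

\begin{proof}[Proof of the first part of Theorem \ref{thm:wave}]
We will show that, for $\veps>0$, large $k$ and $f\in\Sw_{k}$,
\begin{equation}\label{eq:dyadic}
\big\|\sup_{t\in I}|e^{it|D|}f|\big\|_{p}\lesssim2^{k(s_{+}(p)+\veps)}\|f\|_{\Hp}.
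\end{equation}
Put $R:=2^{k}$ and $f_{\nu}:=(\chi_{\nu}(D)f)(\cdot/R)$. By Proposition \ref{prop:norm}, \eqref{eq:gammas} and a dilation, it suffices to prove that
\begin{equation}\label{eq:rescaled}
\Big\|\sup_{t\in RI}\Big|\sum_{\nu}e^{it|D|}f_{\nu}\Big|\Big\|_{p}^{p}\lesssim R^{1+\gamma(p)/2+\veps}\sum_{\nu}\|f_{\nu}\|_{p}^{p}.
\end{equation}
After splitting $\Theta_{k}$ into boundedly many classes and rotating, we may assume that each $\nu$ is the direction of $\xi(\w^{\nu})$ for some $\w^{\nu}\in[0,1]^{d}$.

Let $\eta\in\Sw(\R)$ have compact Fourier support, with $|\eta|\geq1$ on $I$, and set $F_{\nu}(x,t):=\eta(t/R)e^{it|D|}f_{\nu}(x)$. By \eqref{eq:fixed}, $\|F_{\nu}\|_{p}^{p}\lesssim R\|f_{\nu}\|_{p}^{p}$. Pass to the coordinates $z=(t+x_{n},2x',t-x_{n})$. If $\lambda$ is dual to $t$, then the variable dual to $z$ is $\frac12(\lambda+\xi_{n},\xi',\lambda-\xi_{n})$. So the point $(\xi,\lambda)=a(\xi(\w),|\xi(\w)|)$ of the light cone becomes $a(1,\w,|\w|^{2})$.

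Let $\delta\eqsim R^{-1/2}$ be dyadic, and assign to each $\nu$ a cube $\theta\in\Da_{\delta}$ containing $\w^{\nu}$. Then $F_{\nu}$ has Fourier support in $\Pi_{\theta}$, for a suitable $C_{0}$. Each $\theta$ is assigned to boundedly many $\nu$.

Given a measurable function $t(\cdot):\Rn\to RI$, let $\mu$ be the image of Lebesgue measure under $x\mapsto(x,t(x))$, expressed in the $z$ coordinates. A fixed multiple of $\mu$ is admissible. Hence Theorem \ref{thm:dec} bounds $\int|\sum_{\nu}F_{\nu}(x,t(x))|^{p}\ud x$ by the right-hand side of \eqref{eq:rescaled}, uniformly in $t(\cdot)$. This proves \eqref{eq:rescaled}, and thus \eqref{eq:dyadic}.

Summing \eqref{eq:dyadic} over a Littlewood--Paley decomposition, and using Proposition \ref{prop:old} for the low frequencies, gives \eqref{eq:wave} for Schwartz functions. By density, $f\mapsto(e^{it|D|}f)_{t\in I}$ extends to a bounded map from $\Hps$ to $L^{p}(\Rn;C(I))$. For each $t$, the extension agrees with the distribution $e^{it|D|}f$. As in \cite{GLRS}, this is the meaning of \eqref{eq:wave} for general $f$. Taking $I=[-1,1]$, we also obtain the almost everywhere convergence.
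\end{proof}

\subsection{Spherical means of complex order}

\begin{proposition}\label{prop:complex}
Let $2<p<p_{c}$, $\alpha\in\C$ and $s>s_{+}(p)-\frac{n-1}{2}-\Real\alpha$. Let $I\subseteq(0,\infty)$ be a compact interval. Then
\begin{equation}\label{eq:complex}
\big\|\sup_{t\in I}|\Ma_{t}^{\alpha}f|\big\|_{p}\lesssim\|f\|_{\Hps}\qquad(f\in\Hps).
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\Sw_{k}$ with $k$ large. Apply \eqref{eq:compare} to $|D|^{-\beta}f$, and use \eqref{eq:dyadic} on $I$ and on $-I$. Since $s_{+}(p)>0$, we get
\[
\big\|\sup_{t\in I}|\Ma_{t}^{\alpha}f|\big\|_{p}\lesssim2^{k(s_{+}(p)+\veps-\Real\beta)}\|f\|_{\Hp}.
\]
Now sum over $k$ and extend by density, as in the previous proof.
\end{proof}

For $\alpha=0$ this contains the first part of Theorem \ref{thm:sphere}. Indeed, let $f\in C(\Rn)\cap\Hps$. For each $t$, the spherical integrals of $f$ agree with $2\Ma_{t}^{0}f$ as distributions, and hence almost everywhere. Both are continuous in $t$, so it suffices to compare the suprema over rational $t$.

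\begin{remark}\label{rem:gap}
For $n\geq4$, the middle term in $s_{+}(p)$ cannot be removed by improving $N(r)$. To see this, let $\Omega$ be a box with $n$ sides of length $\delta^{-2}$ and one side of length $\delta^{-1}$, the latter in the direction dual to $b_{d}$. Let $\mu$ be a small multiple of $\delta\mathbf 1_{\Omega}\ud z$. Let $G_{\theta}$ be a bump function adapted to $\Omega$ if the last coordinate of $\w_{\theta}$ vanishes, and zero otherwise. Then the constant in \eqref{eq:N} is at least a multiple of $\delta^{1-(d-1)(r-1)}$. In this example the directions lie in a hyperplane, where decoupling holds with a better exponent. Using that exponent leads formally to $\frac1p-\frac1{2n}$, much as in \cite{DZ}. We were unable to prove the incidence estimate for transverse directions that would make this rigorous.
\end{remark}

\section{Sharpness}\label{sec:sharp}

We first construct examples for the half-wave group, and then transfer the resulting conditions to the spherical means. From now on, $q$ denotes a prime number.

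\subsection{The half-wave group}

The next proposition contains the second part of Theorem \ref{thm:wave}.

\begin{proposition}\label{prop:sharp}
Let $2<p<p_{c}$ and $s\in\R$, and let $I$ be a compact interval of positive length. Suppose that
\begin{equation}\label{eq:assume}
\big\|\sup_{t\in I}|e^{it|D|}f|\big\|_{p}\lesssim2^{ks}\|f\|_{\Hp}
\end{equation}
for all large $k$ and all $f\in\Sw_{k}$. Then $s\geq s_{-}(p)$.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed} and Proposition \ref{prop:norm}, \eqref{eq:assume} also holds on any translate of $I$. So we may take $I=[-1,1]$. Let $R=N^{2}=2^{k}$, with $k$ large and even. Suppose that $f=\sum_{l}f_{l}$, where the $f_{l}$ are Schwartz functions with Fourier support in $\{\frac12\leq|\xi|\leq2\}$, in sectors of aperture $\lesssim N^{-1}$ whose axes are $\gtrsim N^{-1}$ apart. Each sector meets the supports of boundedly many $\chi_{\nu}$, and conversely. Hence a dilation and Proposition \ref{prop:norm} give
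\begin{equation}\label{eq:test}
\big\|\sup_{|t|\leq R}|e^{it|D|}f|\big\|_{p}\lesssim R^{s+s(p)}\Big(\sum_{l}\|f_{l}\|_{p}^{p}\Big)^{1/p}.
\end{equation}
Fix $\psi\in\Sw(\Rn)$ with $\psi(0)=1$, $\wh\psi\geq0$ and $\supp\wh\psi\subseteq B(0,\frac14)$. Below, $c>0$ is a small constant, independent of $N$.

\subsubsection*{A single wave packet}
This is the example from \cite[Theorem 4.5]{GLRS}. Let $f(x):=e^{ix_{n}}\psi(x'/N,x_{n})$. On its Fourier support, $0\leq|\xi|-\xi_{n}\lesssim R^{-1}$. So $|e^{it|D|}f(x)|\gtrsim1$ if $|x'|\leq cN$, $|x_{n}|\leq cR$ and $t=-x_{n}$. Since $\|f\|_{p}^{p}\eqsim N^{d}$, \eqref{eq:test} yields $s\geq\frac1p-s(p)$.

\subsubsection*{The Weyl sums}
Let $j\in\{0,1\}$ be such that $m:=d-j\geq1$. Write $x=(y,y_{*},x_{n})\in\R^{m}\times\R^{j}\times\R$. When $j=0$, the variables $y_{*}$ and $u$ below are to be omitted, along with all terms and conditions that involve them. Set $Q:=N^{d/(m+2)}$. Then $Q/N\to0$ as $N\to\infty$, and
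\begin{equation}\label{eq:Q}
Q^{2}\geq N^{j},\qquad Q^{2}N^{-j}(Q/N)^{m}=1.
\end{equation}

Let $\gamma_{0}:=\frac{1}{4n}$, and let $\phi\in C_{c}^{\infty}((-\gamma_{0},\gamma_{0})^{d})$ be non-negative with integral $1$. Let $w\in[0,\gamma_{0}]^{m}$, to be chosen later. With $\xi(\cdot)$ as in \eqref{eq:xi}, set
\[
\w(\lambda,u):=(w+\lambda,\ \gamma_{0}+u/N)\qquad(\lambda\in\R^{m},\ u\in\R^{j}),
\]
and
\[
f_{l}(x):=\psi(x/R)\int_{\R^{j}}\phi(l/N,u)e^{ix\cdot\xi(\w(l/N,u))}\ud u\qquad(l\in\Z^{m}).
\]
There are $\lesssim N^{m}$ non-zero $f_{l}$, and their Fourier supports are as required for \eqref{eq:test}. If $j=1$, then the part of the phase that depends on $u$ is $2(y_{*}-\gamma_{0}x_{n})u/N-x_{n}u^{2}/R$. One integration by parts then shows that
\[
|f_{l}(x)|\lesssim\langle x/R\rangle^{-n-1}\langle(y_{*}-\gamma_{0}x_{n})/N\rangle^{-1}.
\]
For either value of $j$, we therefore have
\begin{equation}\label{eq:size}
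\sum_{l}\|f_{l}\|_{p}^{p}\lesssim N^{m-j}R^{n}.
\end{equation}

\subsubsection*{Large values}
For $1\leq|\xi|\leq2$,
\[
e^{it|D|}\big(\psi(\cdot/R)e^{i\xi\cdot(\cdot)}\big)(x)=e^{i(x\cdot\xi+t|\xi|)}\Psi(x/R,t/R,\xi),
\]
where
\[
\Psi(X,T,\xi):=(2\pi)^{-n}\int\wh\psi(\eta)e^{iX\cdot\eta+iTR(|\xi+\eta/R|-|\xi|)}\ud\eta.
\]
For $|T|\leq1$, the $\xi$-derivatives of $\Psi$ are bounded uniformly in $R$, and $|\Psi-1|\lesssim|X|+|T|$. Put $\tau:=t-x_{n}$. By \eqref{eq:xi},
\[
x\cdot\xi(\w)+t|\xi(\w)|=t+x_{n}+2x'\cdot\w+\tau|\w|^{2}.
\]
For $\w=\w(l/N,u)$, and up to a term independent of $l$ and $u$, this equals
\begin{equation}\label{eq:phase}
2(y+\tau w)\cdot\frac lN+\frac{\tau|l|^{2}}{R}+2(y_{*}+\gamma_{0}\tau)\frac uN+\frac{\tau u^{2}}{R}.
\end{equation}

Let $\mathcal T$ be the set of numbers $\tau=2\pi Ra/q$, with $q\in[Q,2Q]$ an odd prime and $a\in[1,cq]$ an integer. Then $\#\mathcal T\eqsim Q^{2}/\log Q$, and distinct elements of $\mathcal T$ are $\gtrsim R/Q^{2}$ apart. For $\tau=2\pi Ra/q\in\mathcal T$, let $E_{\tau}$ be the set of $(y,y_{*})\in\R^{d}$ such that
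\[
|y|\leq cR,\qquad\dist\big(y+\tau w,\ \pi Nq^{-1}\Z^{m}\big)\leq c,\qquad|y_{*}+\gamma_{0}\tau|\leq cN.
\]
Suppose that $(y,y_{*})\in E_{\tau}$, $|x_{n}|\leq cR$ and $t=x_{n}+\tau$. Then $|x|,|t|\lesssim cR$, and in particular $|t|\leq R$. Write $y+\tau w=\pi Nb/q+y_{0}$ with $b\in\Z^{m}$ and $|y_{0}|\leq c$. By \eqref{eq:phase},
\[
|e^{it|D|}f(x)|=\Big|\sum_{l\in\Z^{m}}\Phi(l/N)e^{2\pi i(b\cdot l+a|l|^{2})/q}\Big|,
\]
where
\[
\Phi(\lambda):=\int_{\R^{j}}\phi(\lambda,u)\Psi\big(\tfrac xR,\tfrac tR,\xi(\w(\lambda,u))\big)e^{i(2y_{0}\cdot\lambda+2(y_{*}+\gamma_{0}\tau)u/N+\tau u^{2}/R)}\ud u.
\]
The function $\Phi$ is supported in a fixed cube and has uniformly bounded derivatives. Moreover, $|\wh\Phi(0)|\geq\frac12$ if $c$ is small enough. Poisson summation in each residue class modulo $q$ turns the sum into
\[
\Big(\frac Nq\Big)^{m}\sum_{h\in\Z^{m}}\wh\Phi\Big(\frac{2\pi Nh}{q}\Big)\sum_{l\in(\Z/q\Z)^{m}}e^{2\pi i((b+h)\cdot l+a|l|^{2})/q}.
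\]
Each inner sum is a Gauss sum of modulus $q^{m/2}$. Also, $\sum_{h\neq0}|\wh\Phi(2\pi Nh/q)|\lesssim Q/N$. So the term $h=0$ dominates for large $N$, and
\begin{equation}\label{eq:large}
|e^{it|D|}f(x)|\gtrsim N^{m}Q^{-m/2}.
\end{equation}

\subsubsection*{The choice of $w$}
For every $w$, each $E_{\tau}$ has measure comparable to $V:=R^{m}(Q/N)^{m}N^{j}$. By \eqref{eq:Q}, $V\,\#\mathcal T\eqsim R^{d}/\log N$. We show that these sets overlap little for some $w$.

Let $\tau,\tau'\in\mathcal T$ be distinct, with denominators $q$ and $q'$. After the substitution $y\mapsto y-\tau w$, we see that $|E_{\tau}\cap E_{\tau'}|$ is at most a multiple of $N^{j}$ times the measure of
\[
\big\{|y|\leq R:\dist(y,\pi Nq^{-1}\Z^{m})\leq c,\ \dist(y+(\tau'-\tau)w,\pi N(q')^{-1}\Z^{m})\leq c\big\}.
\]
Choose $w$ uniformly at random. Then $(\tau'-\tau)w$ is uniformly distributed over a cube of side length $\gtrsim R/Q^{2}\geq N/Q$. So, for fixed $y$, the last condition holds with probability $\lesssim(Q/N)^{m}$. The expectation of $|E_{\tau}\cap E_{\tau'}|$ is therefore $\lesssim V(Q/N)^{m}$.

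For a given $\tau$, there are $\lesssim Q^{2}N^{-j}$ values of $\tau'$ for which the intersection can be non-empty. This is clear for $j=0$. For $j=1$, the condition on $y_{*}$ forces $|\tau-\tau'|\lesssim N$, and we use the separation of $\mathcal T$. By \eqref{eq:Q}, there is thus a $w$ for which
\[
\int\Big(\sum_{\tau\in\mathcal T}\mathbf 1_{E_{\tau}}\Big)^{2}\lesssim V\,\#\mathcal T.
\]
For this $w$, the Cauchy--Schwarz inequality gives $|\bigcup_{\tau}E_{\tau}|\gtrsim R^{d}/\log N$.

\subsubsection*{Conclusion of the proof}
We have shown that \eqref{eq:large} holds, for some $|t|\leq R$, at all $x$ in a set of measure $\gtrsim R^{n}/\log N$. By \eqref{eq:test} and \eqref{eq:size},
\[
N^{m}Q^{-m/2}(\log N)^{-1/p}\lesssim N^{2s+2s(p)+(m-j)/p}.
\]
Let $N\to\infty$. Since $2s(p)=\frac d2-\frac dp$ and $d=m+j$, we obtain
\[
2s\geq m-\frac d2-\frac{md}{2(m+2)}+\frac{2j}{p}.
\]
For $j=0$ this says that $s\geq\frac{n-1}{2(n+1)}$. For $j=1$, which is allowed if $n\geq3$, it says that $s\geq\frac1p-\frac1{2n}$. If $n=2$, then the latter inequality already follows from $s\geq\frac1p-s(p)$.
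\end{proof}

\subsection{Sharpness for spherical means}

The case $\alpha=0$ of our last result is the second part of Theorem \ref{thm:sphere}.

\begin{proposition}\label{prop:sharpcomplex}
Let $2<p<p_{c}$ and $\alpha\in\C$, and let $I\subseteq(0,\infty)$ be a compact interval of positive length. If \eqref{eq:complex} holds for all $f\in\Sw(\Rn)$, then $s\geq s_{-}(p)-\frac{n-1}{2}-\Real\alpha$.
\end{proposition}

\begin{proof}
Set $s':=\max\{s+\Real\beta,0\}$, and let $f\in\Sw_{k}$ with $k$ large. By \eqref{eq:compare} and the assumption,
\begin{equation}\label{eq:U}
\big\|\sup_{t\in I}|U_{t}f|\big\|_{p}\lesssim2^{ks'}\|f\|_{\Hp}.
\end{equation}
We separate the two half-waves by filtering in time. Let $\varphi\in\Sw(\R)$ be such that $\wh\varphi=1$ on $[\frac12,2]$ and $\wh\varphi=0$ on $(-\infty,0]$. Then
\[
c_{+}e^{it|D|}f=\int_{\R}2^{k}\varphi(2^{k}t')\,U_{t-t'}f\ud t'.
\]
Let $J$ be the middle third of $I$. If $t\in J$ and $|t'|\leq|J|$, then $t-t'\in I$, so this part of the integral is controlled by \eqref{eq:U}. For the remaining $t'$, Propositions \ref{prop:norm} and \ref{prop:old} and \eqref{eq:fixed} give
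\[
\big\|\sup_{t\in J}|U_{t-t'}f|\big\|_{p}\lesssim2^{k}\langle t'\rangle^{n+1}\|f\|_{\Hp}.
\]
By the rapid decay of $\varphi$, these $t'$ contribute $\lesssim\|f\|_{\Hp}$. Hence \eqref{eq:assume} holds on $J$ with exponent $s'$, and Proposition \ref{prop:sharp} shows that $s'\geq s_{-}(p)$. Since $s_{-}(p)>0$, this means that $s+\Real\beta\geq s_{-}(p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain86}
J.~Bourgain.
Averages in the plane over convex curves and maximal operators.
\emph{J. Anal. Math.}, 47:69--85, 1986.

\bibitem{Bourgain16}
J.~Bourgain.
A note on the Schr\"odinger maximal function.
\emph{J. Anal. Math.}, 130:393--396, 2016.

\bibitem{BD}
J.~Bourgain and C.~Demeter.
The proof of the $l^{2}$ decoupling conjecture.
\emph{Ann. of Math. (2)}, 182(1):351--389, 2015.

\bibitem{CLPY}
A.~Carbery, Z.~K. Li, Y.~Pang, and P.-L. Yung.
A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve.
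arXiv:2510.04345.

\bibitem{CGZ}
X.~Cen, X.~Gao, and J.~Zhang.
A sharp regularity threshold for Schr\"odinger maximal estimates on standard tori.
arXiv:2609.29047.

\bibitem{DKWZ}
X.~Du, J.~Kim, H.~Wang, and R.~Zhang.
Lower bounds for estimates of the Schr\"odinger maximal function.
\emph{Math. Res. Lett.}, 27(3):687--692, 2020.

\bibitem{DZ}
X.~Du and R.~Zhang.
Sharp $L^{2}$ estimates of the Schr\"odinger maximal function in higher dimensions.
\emph{Ann. of Math. (2)}, 189(3):837--861, 2019.

\bibitem{GGGHMW}
S.~Gan, S.~Guo, L.~Guth, T.~L.~J. Harris, D.~Maldague, and H.~Wang.
On restricted projections to planes in $\R^{3}$.
arXiv:2207.13844.

\bibitem{GHLW}
S.~Gan, D.~He, X.~Li, and S.~Wu.
On local smoothing estimates for wave equations.
arXiv:2502.05973.

\bibitem{GOS}
S.~Gan, C.~Oh, and J.~Shin.
Sharp helical maximal estimates in all dimensions.
arXiv:2610.37250.

\bibitem{GLRS}
A.~Ghosh, N.~Liu, J.~Rozendaal, and L.~Song.
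Spherical maximal functions and Hardy spaces for Fourier integral operators.
arXiv:2401.16955.

\bibitem{FT}
I.~Gottlieb Fenves and J.~Tan.
Sharp lower bounds for the periodic maximal Schr\"odinger operator in higher dimensions.
arXiv:2609.32090.

\bibitem{GIOW}
L.~Guth, A.~Iosevich, Y.~Ou, and H.~Wang.
On Falconer's distance set problem in the plane.
\emph{Invent. Math.}, 219(3):779--830, 2020.

\bibitem{GWZ}
L.~Guth, H.~Wang, and R.~Zhang.
A sharp square function estimate for the cone in $\R^{3}$.
\emph{Ann. of Math. (2)}, 192(2):551--581, 2020.

\bibitem{Harris}
T.~L.~J. Harris.
Maximal inequalities and the decay of Fourier transforms of measures.
arXiv:2603.21474.

\bibitem{HPR}
A.~Hassell, P.~Portal, and J.~Rozendaal.
Off-singularity bounds and Hardy spaces for Fourier integral operators.
\emph{Trans. Amer. Math. Soc.}, 373(8):5773--5832, 2020.

\bibitem{KimKo}
J.~Kim and H.~Ko.
Weighted wave envelope estimates for the parabola.
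arXiv:2511.04503.

\bibitem{LSSY}
N.~Liu, M.~Shen, L.~Song, and L.~Yan.
$L^{p}$ bounds for Stein's spherical maximal operators.
\emph{Math. Ann.}, 390(4):5235--5255, 2024.

\bibitem{Roncal}
L.~Roncal.
Stein's generalized spherical maximal operator.
arXiv:2611.05154.

\bibitem{Roz}
J.~Rozendaal.
Local smoothing and Hardy spaces for Fourier integral operators.
\emph{J. Funct. Anal.}, 283(12):Paper No. 109721, 2022.

\bibitem{Schippa}
R.~Schippa.
Weighted decoupling inequalities via fractal bilinear Kakeya estimates.
arXiv:2610.32655.

\bibitem{Smith}
H.~F. Smith.
A Hardy space for Fourier integral operators.
\emph{J. Geom. Anal.}, 8(4):629--653, 1998.

\bibitem{Stein}
E.~M. Stein.
Maximal functions. I. Spherical means.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 73(7):2174--2175, 1976.

\bibitem{WangWu}
H.~Wang and S.~Wu.
Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities.
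arXiv:2411.08871.

\bibitem{XWang}
X.~Wang.
OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective.
arXiv:2611.30274.

\bibitem{Watson}
G.~N. Watson.
\emph{A treatise on the theory of Bessel functions}.
Cambridge University Press, second edition, 1944.

\bibitem{Wu}
S.~Wu.
Weighted $L^{2}$ estimates with applications to $L^{p}$ problems.
arXiv:2506.02650.

\end{thebibliography}

\end{document}
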